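\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bc}{\mathrm{bc}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Biclique covers and partitions of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of complete bipartite graphs needed to cover, or to
partition, the edges of the random graph $G(n,p)$. The covering number is
also the least dimension in which the complement of the graph can be
realised as a subcube intersection graph.

For every fixed $p\in(0,1)$ we show that both numbers are
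$n-\Theta(\log n)$ with high probability. The case $p=1/2$ answers a
question of Alon, Bohman and Huang, which arose from a conjecture of
Erd\H{o}s. When $p\to1$ and $1-p=n^{-o(1)}$, we show that the covering number
is asymptotic to $\min\{n,\,(1-p)n\log n/(2(\log 2)^2)\}$.
\end{abstract}

\section{Introduction}
This paper is about building a random graph out of \emph{bicliques}, that is,
complete bipartite subgraphs. Every graph on $n$ vertices is an edge-disjoint
union of fewer than $n$ stars, and we ask how much can be saved by using other
bicliques. The question arises in two settings.

The first is the theory of graph decompositions. Graham and Pollak~\cite{GP}
proved that nothing can be saved when partitioning the edges of a complete
graph. In a general graph one can leave out the stars centred in an
independent set. Erd\H{o}s conjectured (see~\cite{KRW}) that for almost all
graphs no further saving is possible. This turned out to be false, which left
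open how large the saving really is.

The second is the modelling of compatibility. Suppose that each of $n$
individuals accepts a subcube of $\{0,1\}^d$, and call two individuals
compatible if their subcubes meet. Each coordinate then creates a biclique of
incompatible pairs. So the number of binary issues needed to explain a given
pattern of compatibilities is a biclique covering number.

\subsection{The parameters}
\begin{definition}[Covers and partitions]
A \emph{biclique} of a graph $G$ is a pair $(A,B)$ of disjoint vertex sets, its
\emph{sides}, such that every vertex of $A$ is adjacent to every vertex of $B$.
It \emph{covers} the edges between $A$ and $B$. The \emph{biclique covering
number} $\bc(G)$ is the least number of bicliques that together cover every
edge of $G$. The \emph{biclique partition number} $\bp(G)$ is the least number
that cover every edge exactly once.
\end{definition}

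Write $\alpha(G)$ for the independence number. Using stars, we see that every
$n$-vertex graph satisfies
\begin{equation}\label{eq:trivial}
\bc(G)\leq\bp(G)\leq n-\alpha(G).
\end{equation}

\begin{remark}\label{rem:subcubes}
Given a cover $(A_i,B_i)_{i\leq d}$, assign to each vertex $v$ the subcube of
$Q_d=\{0,1\}^d$ whose $i$th coordinate is $0$ if $v\in A_i$, is $1$ if
$v\in B_i$, and is free otherwise. Two of these subcubes are disjoint exactly
when the corresponding vertices are adjacent. The construction can be reversed,
so $\bc(G)$ is the least $d$ for which the complement of $G$ is an intersection
graph of subcubes of $Q_d$ (see~\cite{JM}).
\end{remark}

\subsection{Relation to coupon collecting}
Falgas-Ravry and Markstr\"om~\cite{FRM} treat the covering of $Q_d$ by random
subcubes as a coupon collector problem with structured coupons. They locate its
threshold by computing the expected number of uncovered points and then
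controlling the dependence between points. Our argument involves a similar count for the edges
of a random graph. Here is an informal outline.

Suppose the smaller sides $A_1,\ldots,A_d$ are fixed before $G=G(n,p)$ is
revealed. The best partner for $A_i$ is its common neighbourhood, which is a
random set, so the $i$th biclique collects a random set of edges. If we regard
$G$ as a random point of a hypercube, then a given edge is collected precisely
when this point lies in a certain union of subcubes. A side of size $j\geq2$
serves $j$ vertices, and collects each of their edges with probability about
$p^{j-1}$. As $jp^{j-1}$ is bounded, a linear number of such bicliques should
leave a constant proportion of the edges uncollected.

There are two obstacles. The sides may be chosen after seeing $G$, so we need
concentration strong enough for a union bound over all choices. Moreover, such
concentration can fail. If one vertex $v$ is adjacent to all of a set $U$, then
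the sides $\{x,v\}$ with $x\in U$ are as good as stars inside $U$. We deal with
this by a pruning procedure (Lemma~\ref{lem:prune}), which discards overused
vertices and charges the loss only to the bicliques that it retains.

\subsection{Previous work on biclique partitions and covers}
We say that an event holds \emph{with high probability} (whp) if its probability
tends to $1$ as $n\to\infty$. The conjecture of Erd\H{o}s states that
$\bp(G)=n-\alpha(G)$ whp for $G=G(n,1/2)$. It was disproved by Alon~\cite{Alon}.
Alon, Bohman and Huang~\cite{ABH} then showed that whp
$\bp(G)\leq n-(1+c)\alpha(G)$ for some constant $c>0$, and asked whether
$n-\bp(G)=O(\alpha(G))$ whp.

In the other direction, Chung and Peng~\cite{CP} proved that whp
\[
\bp(G(n,p))\geq n-O\bigl((\log n)^{3+\varepsilon}\bigr)
\]
for fixed $p\leq1/2$ and $\varepsilon>0$. This is the best earlier bound we know
of for $p=1/2$. More is known for smaller $p$. Alon~\cite{Alon} showed that the
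saving has order $\log(np)/p$ when $p$ lies between $2/n$ and a small constant.
Bohman and Hofstad~\cite{BH} proved that whp $\bp(G)=n-\alpha(G)$ for fixed $p$
below a critical value $p_0\approx0.312$, and that the saving is
$(1+\Theta(1))\alpha(G)$ for $p_0<p<1/2$.

For covers, Tuza~\cite{Tuza} showed that every $n$-vertex graph has
$\bc(G)\leq n-\lfloor\log_2n\rfloor+1$. R\"odl and Ruci\'nski~\cite{RR} proved by
a probabilistic argument that some graphs have $\bc(G)\geq n-O(\log n)$.

Several of our ingredients come from elsewhere. Setting aside the stars of a
decomposition is a step in~\cite{Alon,CP}, and the use of twin vertices to save
bicliques comes from~\cite{Alon,ABH}. Our use of Harris's inequality follows the
lower bounds for non-adaptive group testing of M\'ezard, Tarzia and
Toninelli~\cite{MTT} and Aldridge~\cite{Aldridge}. The constant $(\log2)^2$ and
the transition to individual testing, which is the analogue of using only stars,
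appear in that setting in~\cite{CGHL,BSP}.

\subsection{Results of this paper}
Our main result is that, for every fixed $p\in(0,1)$, both $\bc(G(n,p))$ and
$\bp(G(n,p))$ are whp $n-\Theta(\log n)$. This answers the question of Alon, Bohman and Huang, even when the
bicliques may overlap, and it removes the restriction $p\leq1/2$. For $p=1/2$ we
also show that the saving for partitions is at least $1.41\,\alpha(G)$. We do not
determine the leading constant of the saving.

We then let $p$ tend to $1$, and find the point at which stars cease to be
asymptotically optimal for covering. It lies at $1-p=2(\log2)^2/\log n$.

Section~\ref{sec:constant} treats constant $p$ and develops our tools.
Section~\ref{sec:dense} applies the same tools with $p\to1$.
Section~\ref{sec:remarks} contains some remarks and open problems.

\subsection{A note on estimates and notation}
Logarithms are natural unless a base is shown, and $q=1-p$. We write $V$ for the
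vertex set, and $N(S)$ for the set of vertices adjacent to \emph{every} vertex of
$S$. With $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$, we have
$\sum_{i\leq\eta K}\binom Ki\leq e^{h(\eta)K}$ for $\eta\leq1/2$. Harris's
inequality~\cite{Harris} states that the probability that several decreasing
events all hold in $G(n,p)$ is at least the product of their probabilities.

The following is a form of an inequality of Janson~\cite{Janson}. We include the
proof.

\begin{lemma}\label{lem:conc}
Let $Z$ be a sum of indicator variables, each determined by the adjacencies of
$G(n,p)$ on a given set of vertex pairs. Suppose each of these sets meets at most
$\Delta$ of them, itself included. Then for $\mu>0$,
\begin{align*}
\Prob(Z\leq\mu/2)&\leq e^{-\mu/(8\Delta)}\quad\text{if }\E Z\geq\mu,\\
\Prob(Z\geq2\mu)&\leq e^{-\mu/(8\Delta)}\quad\text{if }\E Z\leq\mu.
\end{align*}
\end{lemma}
\begin{proof}
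By greedy colouring, $Z=Z_1+\dots+Z_\Delta$, where each $Z_j$ is a sum of
independent indicators. H\"older's inequality gives
\[
\E e^{\theta Z/\Delta}\leq\prod_j\bigl(\E e^{\theta Z_j}\bigr)^{1/\Delta}
\leq\exp\bigl((e^\theta-1)\E Z/\Delta\bigr).
\]
Apply Markov's inequality with $\theta=-1$ and with $\theta=1$, noting that
$1/2-1/e>1/8$ and $3-e>1/8$.
\end{proof}

Finally, set $\sigma=\lceil3\log n/\log(1/p)\rceil$. The expected number of
bicliques with both sides of size $\sigma$ is at most
$n^{2\sigma}p^{\sigma^2}\leq n^{-\sigma}$. Hence
\begin{equation}\label{eq:small}
\text{whp every biclique of $G(n,p)$ has a side of size less than $\sigma$.}
\end{equation}

\section{Constant edge density}\label{sec:constant}
\subsection{Summary}
\begin{theorem}\label{thm:main}
For every $p\in(0,1)$ there is a constant $C=C(p)$ such that whp
\[
\bc(G(n,p))\geq n-C\log n.
\]
\end{theorem}

For fixed $p$ we have $\alpha(G(n,p))=(2+o(1))\log n/\log(1/q)$ whp. Together
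with \eqref{eq:trivial} and Remark~\ref{rem:subcubes}, this gives the following.

\begin{corollary}
Let $p\in(0,1)$ be fixed and let $G=G(n,p)$. Then whp
\[
n-\bp(G)=\Theta(\alpha(G))=\Theta(\log n).
\]
Moreover, whp the least $d$ for which $G$ is an intersection graph of subcubes of
$Q_d$ is $n-\Theta(\log n)$.
\end{corollary}

For $p=1/2$ we also make the upper bound of~\cite{ABH} explicit.

\begin{theorem}\label{thm:pairs}
Whp
\[
\bp(G(n,1/2))\leq n-\left(\frac{4}{\log_2(8/3)}-o(1)\right)\log_2n.
\]
In particular, whp $\bp(G(n,1/2))\leq n-2.82\log_2n$.
\end{theorem}

Sections~\ref{sub:prune} and~\ref{sub:missed} contain two lemmas, valid for all
$p$, which are used again in Section~\ref{sec:dense}. Theorem~\ref{thm:main} is
proved in Section~\ref{sub:main} and Theorem~\ref{thm:pairs} in
Section~\ref{sub:pairs}.

\subsection{Pruning a cover}\label{sub:prune}
We replace a cover by a simpler object of bounded degree.

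\begin{definition}[Schemes]
Let $s\geq2$ and $D\geq1$ be integers. An \emph{$(s,D)$-scheme} consists of a set
$X\subseteq V$ and a sequence $M_1,\ldots,M_m$ of subsets of $V$, such that
$2\leq|M_i|\leq s$ for all $i$ and no vertex lies in more than $D$ of the $M_i$.
We call $M_i$ \emph{short} if $|M_i|<s$, and \emph{long} if $|M_i|=s$.

An edge $xy$ of $G[X]$ is \emph{missed} by the scheme if no short set $M_i$
satisfies $x\in M_i\subseteq N(y)$ or $y\in M_i\subseteq N(x)$.
\end{definition}

The sets $M_i$ need not lie inside $X$, and the notion of a scheme does not depend
on $G$.

\begin{lemma}\label{lem:prune}
Let $(A_i,B_i)_{i\leq d}$ be a biclique cover of a graph $G$ on $n$ vertices, and
let $s\geq2$ and $D\geq1$. After reordering the bicliques, there is an
$(s,D)$-scheme $(X;M_1,\ldots,M_m)$ with $m\leq d$ and $M_i\subseteq A_i$ such that
\begin{enumerate}[(i)]
\item $|X|\geq n-d+(1-s/D)m$;
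\item every missed edge is covered by some $(A_i,B_i)$ for which $i\leq m$ and
$M_i$ is long.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially every vertex is \emph{alive}. We process the indices $i=1,\ldots,d$ in
turn. Let $L_i$ be the set of vertices of $A_i$ that are alive when $i$ is reached.
\begin{itemize}
\item If $|L_i|\leq1$, kill the vertex of $L_i$, if there is one, and
\emph{discard} $i$.
\item Otherwise \emph{retain} $i$, and choose $M_i\subseteq L_i$ of size
$\min\{s,|L_i|\}$. Then kill every vertex that now lies in $D$ of the chosen sets.
\end{itemize}
Let $X$ be the set of vertices alive at the end, and relabel so that the retained
indices are $1,\ldots,m$. Dead vertices are never chosen, so we have an
$(s,D)$-scheme. The first rule kills at most $d-m$ vertices. Since
$\sum_i|M_i|\leq sm$, the second rule kills at most $sm/D$. This proves (i).

Let $xy$ be a missed edge, and let $(A_i,B_i)$ cover it, say with $x\in A_i$ and
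$y\in B_i$. As $x$ survives, we have $x\in L_i$, and $i$ was retained. If $M_i$
were short, then $M_i=L_i$, so that $x\in M_i\subseteq A_i\subseteq N(y)$. This is
impossible for a missed edge, which proves (ii).
\end{proof}

Every non-empty set of size at most $s$ is the set of entries of some $s$-tuple.
So the number of schemes with given values of $|X|=t$ and $m$ is at most
\begin{equation}\label{eq:count}
n^{t+sm}.
\end{equation}

\subsection{The number of missed edges}\label{sub:missed}
Define
\[
\Lambda=\Lambda(p)=\sup_{j\geq2}\ j\log\frac{1}{1-p^{j-1}},
\]
where $j$ ranges over integers. This is finite for every $p\in(0,1)$.

\begin{lemma}\label{lem:missed}
Fix an $(s,D)$-scheme with $|X|=t\geq2$ and with $m$ sets. Put
\[
\mu=p\binom t2e^{-2\Lambda m/t}\qquad\text{and}\qquad\Delta=4s^2D^2.
\]
The probability that the scheme misses at most $\mu/2$ edges of $G(n,p)$ is at most
$e^{-\mu/(8\Delta)}$.
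\end{lemma}
\begin{proof}
For $x\in X$, let
\[
\lambda_x=\sum_{i:\ M_i\text{ short},\ x\in M_i}\log\frac{1}{1-p^{|M_i|-1}}.
\]
Each $M_i$ contributes to at most $|M_i|$ of these sums, so
$\sum_{x\in X}\lambda_x\leq\Lambda m$.

Fix distinct $x,y\in X$. A set $M_i$ containing both is a subset of neither $N(x)$
nor $N(y)$, and so it can be ignored. For a short set $M_i$ containing $x$ but not
$y$, consider the event that $y$ has a non-neighbour in $M_i\setminus\{x\}$. This
event is decreasing, has probability $1-p^{|M_i|-1}$, and does not involve the pair
$xy$. Define such events also with $x$ and $y$ exchanged. The pair $xy$ is a missed
edge exactly when it is an edge and all these events hold. By Harris's inequality,
\[
\Prob(xy\text{ is a missed edge})\geq p\,e^{-\lambda_x-\lambda_y}.
\]
The average of $\lambda_x+\lambda_y$ over pairs from $X$ is at most $2\Lambda m/t$.
By convexity, the expected number of missed edges is at least $\mu$.

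It remains to bound the dependence. For $v\in V$, let $P(v)$ consist of $v$ and all
vertices that share a set $M_i$ with $v$. Then $|P(v)|\leq sD$, and $u\in P(v)$ if
and only if $v\in P(u)$. Whether $xy$ is a missed edge is determined by the pairs
$x'y$ with $x'\in P(x)$ and the pairs $xy'$ with $y'\in P(y)$. There are at most
$2sD$ of these. Conversely, a given pair $uv$ occurs in this list for at most
$|P(u)|+|P(v)|\leq2sD$ choices of $xy$. So Lemma~\ref{lem:conc} applies with
$\Delta=4s^2D^2$.
\end{proof}

\subsection{The saving is at most logarithmic}\label{sub:main}
Pruning with $D=2s$ will give a scheme with $m\leq2|X|$. Such a scheme misses a
proportion of the edges which does not depend on $s$. We choose $s$ so large that
the bicliques belonging to long sets cannot cover that many edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose constants depending only on $p$, in the following order. Let
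$\gamma=pe^{-4\Lambda}/8$. Choose $\eta\in(0,1/2)$ and then an integer $s\geq2$
such that
\[
4h(\eta)\leq\tfrac12\gamma\log(1/p)\qquad\text{and}\qquad2p^s\leq\eta.
\]
Put $D=2s$ and $\Delta=4s^2D^2$, and let
\[
c=\min\left\{\frac{\gamma}{4\Delta},\ \frac{\eta}{8\Delta},\
\frac{\gamma\log(1/p)}{2}\right\},\qquad
C=\max\left\{\frac{2s+3}{c},\ \frac{4}{\eta\log(1/p)}\right\}.
\]
We first show that whp $G=G(n,p)$ has the following three properties for every
integer $t\geq C\log n$.
\begin{enumerate}[(a)]
\item Every $(s,D)$-scheme with $|X|=t$ and $m\leq2t$ misses more than $\gamma t^2$
edges.
\item Every such scheme satisfies
$\sum_{i:\,M_i\text{ long}}|N(M_i)\cap X|<2\eta t^2$.
\item If $|X|=t$, then any family of at most $2t$ bicliques $(A_i',B_i')$ of $G[X]$
with $\sum_i|A_i'|\leq2\eta t^2$ and $\sum_i|B_i'|\leq2\eta t^2$ covers fewer than
$\gamma t^2$ edges.
\end{enumerate}

\noindent\textbf{Property (a):} in Lemma~\ref{lem:missed} we have
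$\mu\geq p(t^2/4)e^{-4\Lambda}=2\gamma t^2$. So a given scheme violates (a) with
probability at most $e^{-\gamma t^2/(4\Delta)}\leq e^{-ct^2}$.

\smallskip
\noindent\textbf{Property (b):} the sum counts the pairs $(i,y)$ with $M_i$ long,
$y\in X\setminus M_i$ and $M_i\subseteq N(y)$. Its expectation is at most
$2t\cdot t\cdot p^s\leq\eta t^2$. Each indicator is determined by $s$ vertex pairs,
and each vertex pair is used by at most $2D$ indicators. As $2sD\leq\Delta$,
Lemma~\ref{lem:conc} shows that a given scheme violates (b) with probability at most
$e^{-\eta t^2/(8\Delta)}\leq e^{-ct^2}$.

\smallskip
\noindent\textbf{Property (c):} fix $X$. After padding with empty sets, a candidate
family is described by two zero--one matrices of size $2t\times t$, each with at
most $\eta\cdot2t^2$ ones. There are at most $e^{4h(\eta)t^2}$ candidates. A
candidate that covers at least $\gamma t^2$ distinct pairs consists of bicliques of
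$G$ with probability at most $p^{\gamma t^2}$. So a given $X$ violates (c) with
probability at most
\[
e^{4h(\eta)t^2}p^{\gamma t^2}\leq p^{\gamma t^2/2}\leq e^{-ct^2}.
\]

For $t\geq C\log n$ we have $e^{-ct^2}\leq n^{-(2s+3)t}$. By \eqref{eq:count}, the
probability that any of (a)--(c) fails is therefore at most
\[
\sum_{t\geq C\log n}3(2t+1)\,n^{(2s+1)t}\,n^{-(2s+3)t}=o(1).
\]

Now let $n$ be large, and suppose that $G$ satisfies (a)--(c) and
\eqref{eq:small}. Suppose also that $G$ has a cover $(A_i,B_i)_{i\leq d}$ with
$d\leq n-C\log n$. Name the sides so that $|A_i|<\sigma$ for all $i$, and apply
Lemma~\ref{lem:prune}. The resulting scheme has
\[
t=|X|\geq C\log n+m/2.
\]
Thus $t\geq C\log n$ and $m\leq2t$. By the choice of $C$ we also have
$\sigma\leq\eta t$.

For each $i\leq m$ with $M_i$ long, put $A_i'=A_i\cap X$ and $B_i'=B_i\cap X$. Then
$\sum_i|A_i'|\leq2t\sigma\leq2\eta t^2$. Since $M_i\subseteq A_i$, we have
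$B_i'\subseteq N(M_i)\cap X$, and so $\sum_i|B_i'|\leq2\eta t^2$ by (b). By (c),
these bicliques cover fewer than $\gamma t^2$ edges. However, by
Lemma~\ref{lem:prune}(ii) they cover every missed edge, and by (a) there are more
than $\gamma t^2$ missed edges. This contradiction proves the theorem.
\end{proof}

\subsection{Partitions built from pairs}\label{sub:pairs}
\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Fix $\varepsilon\in(0,1)$, and let
\[
r=\left\lfloor(1-\varepsilon)\frac{4\log n}{\log(8/3)}\right\rfloor,\qquad
L=\left\lfloor\frac{n}{2r}\right\rfloor.
\]
Fix disjoint vertex sets $V_1,V_1',\ldots,V_r,V_r'$ of size $L$. A \emph{selection}
is a sequence of pairs $P_1,\ldots,P_r$, where $P_i$ has one vertex in $V_i$ and one
in $V_i'$. Call a $2\times2$ zero--one matrix \emph{admissible} if its two rows are
equal or its two columns are equal. Six of the sixteen matrices are admissible. A
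selection is \emph{good} if no $P_i$ is an edge and, for all $i<j$, the adjacency
matrix between $P_i$ and $P_j$ is admissible.

A good selection saves $r$ bicliques. Indeed, for $i<j$ the edges between $P_i$ and
$P_j$ form a biclique, possibly with no edges, which has all of $P_i$ or all of $P_j$
as a side. Assign it to one such side. For each $i$, the bicliques assigned to $P_i$
merge into a single biclique. So the graph induced on $\bigcup_iP_i$ is partitioned
by at most $r$ bicliques. Stars at the other $n-2r$ vertices complete the partition,
and $\bp(G)\leq n-r$.

Let $Z$ be the number of good selections. Each selection is good with probability
$\pi=2^{-r}(3/8)^{\binom r2}$. Given two selections, call an index $i$ \emph{full}
if their $i$th pairs coincide, and \emph{half} if these pairs share exactly one
vertex. The conditions attached to different indices $i$, and to different pairs of
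indices $i<j$, involve disjoint sets of vertex pairs. Hence
$\Prob(\text{both are good})/\pi^2$ is a product of factors, one for each condition.

A full index contributes $2$, and two full indices together contribute $8/3$. For a
full index and a half index, the two matrices share a row or a column. In a uniformly
random admissible matrix, a given row or column equals $00,11,01,10$ with
probabilities $\frac13,\frac13,\frac16,\frac16$. The factor is therefore
$4(\frac29+\frac2{36})=\frac{10}9$. Two half indices share a single entry, which is
$1$ in exactly three admissible matrices, so their factor is $1$. All remaining
factors equal $1$ by independence.

Two uniformly random selections have $a$ full and $b$ half indices with probability
at most $(r/L^2)^a(2r/L)^b$. As $a\leq r$,
\begin{align*}
\frac{\E Z^2}{(\E Z)^2}
&\leq\sum_{0\leq a,b\leq r}\left(\frac r{L^2}\right)^a\left(\frac{2r}L\right)^b
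2^a\left(\frac83\right)^{\binom a2}\left(\frac{10}9\right)^{ab}\\
&\leq\sum_{a,b\geq0}\left(\frac{2r(8/3)^{r/2}}{L^2}\right)^a
\left(\frac{2r(10/9)^r}{L}\right)^b.
\end{align*}
We have $(8/3)^{r/2}\leq n^{2-2\varepsilon}$. Since $(10/9)^8<8/3$, we also have
$(10/9)^r\leq n^{1/2}$. Both ratios in the last line are thus $o(1)$, and the sum is
$1+o(1)$. By Chebyshev's inequality, whp $Z>0$. As $\varepsilon$ was arbitrary, the
theorem follows.
\end{proof}

\section{Edge density tending to one}\label{sec:dense}
\subsection{Summary}
When non-edges are rare, large sets have many common neighbours, and covering by
stars becomes wasteful.

\begin{theorem}\label{thm:dense}
Let $q=1-p$ satisfy $q\to0$ and $q=n^{-o(1)}$. Put
\[
\kappa=\frac{q\log n}{2(\log2)^2}.
\]
Then whp $\bc(G(n,p))=(1+o(1))\min\{1,\kappa\}\,n$.
\end{theorem}

\begin{corollary}
Let $a>0$ be fixed and let $p=1-a/\log n$. If $a\geq2(\log2)^2$, then whp both
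$\bc(G(n,p))$ and $\bp(G(n,p))$ are $(1-o(1))n$. If $a<2(\log2)^2$, then whp
$\bc(G(n,p))/n=a/(2(\log2)^2)+o(1)$.
\end{corollary}

The two bounds in Theorem~\ref{thm:dense} are proved in Sections~\ref{sub:below}
and~\ref{sub:above}. The constant comes from the next lemma, which is proved in
Appendix~A.

\begin{lemma}\label{lem:technical}
For every $p\in(0,1)$ we have $\Lambda(p)\leq(\log2)^2/q+\log(1/q)$.
\end{lemma}

\subsection{Too few bicliques}\label{sub:below}
\begin{proof}[Proof of Theorem~\ref{thm:dense}, lower bound]
Fix $\varepsilon\in(0,1/2)$. Put $s=\sigma$ and $D=\lceil2s/\varepsilon\rceil$. Since
$\log(1/p)\geq q$, the quantities $s$, $D$ and $\Delta=4s^2D^2$ are all $n^{o(1)}$.

Call an $(s,D)$-scheme with $|X|=t$ \emph{light} if
\[
t\geq\varepsilon n,\qquad m\leq n\qquad\text{and}\qquad
m/t\leq(1-\varepsilon/2)\kappa.
\]
By Lemma~\ref{lem:technical} and the fact that $q\log(1/q)\to0$, we have
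$2\kappa\Lambda\leq(1+o(1))\log n$. For every light scheme, the quantity $\mu$ of
Lemma~\ref{lem:missed} therefore satisfies
\[
\mu\geq n^{2-o(1)}\,e^{-(1-\varepsilon/2)2\kappa\Lambda}
\geq n^{1+\varepsilon/2-o(1)}.
\]
So a given light scheme misses no edge with probability at most
$\exp(-n^{1+\varepsilon/2-o(1)})$. By \eqref{eq:count} there are at most
$\exp(n^{1+o(1)})$ light schemes. Hence whp every light scheme misses an edge.

Suppose that this holds, together with \eqref{eq:small}, and that $G(n,p)$ has a
cover with $d\leq(1-\varepsilon)\min\{1,\kappa\}\,n$ bicliques. Name the sides so
that $|A_i|<\sigma=s$, and apply Lemma~\ref{lem:prune}. All the sets $M_i$ are short,
so by part (ii) the scheme misses no edge. By part (i),
\[
t\geq n-d+(1-\varepsilon/2)m\geq\varepsilon n.
\]
Moreover, since $m\leq d<n$,
\[
\frac mt\leq\frac{m}{n-d+(1-\varepsilon/2)m}
\leq\frac{d}{n-\varepsilon d/2}
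\leq\frac{1-\varepsilon}{1-\varepsilon/2}\,\kappa
\leq(1-\varepsilon/2)\kappa.
\]
The scheme is thus light, which is a contradiction.
\end{proof}

\subsection{Enough bicliques}\label{sub:above}
\begin{proof}[Proof of Theorem~\ref{thm:dense}, upper bound]
Stars give $\bc(G)\leq n$. It is therefore enough to show, for each fixed
$\varepsilon\in(0,1)$, that whp $\bc(G(n,p))\leq(1+\varepsilon+o(1))\kappa n$. Let
\[
j=\left\lfloor\frac{\log2}{\log(1/p)}\right\rfloor+1,\qquad
R=\left\lceil\frac{1+\varepsilon}{2}\log_2n\right\rceil+1,\qquad
L=\left\lceil\frac nj\right\rceil.
\]
Then $p^{j-1}\geq1/2$ and $j=(1+o(1))(\log2)/q$. Also $L>Rj$ for large $n$.

Identify $V$ with a subset of $\{0,\ldots,j-1\}\times\mathbb Z_L$. For $0\leq r<R$ and
$z\in\mathbb Z_L$, define the \emph{block}
\[
A_{r,z}=V\cap\{(i,z+ri):\ 0\leq i<j\}.
\]
Every vertex lies in exactly $R$ blocks. Two distinct vertices lie in at most one
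common block, since $(r-r')(i-i')$ is non-zero modulo $L$ whenever $r\neq r'$ and
$i\neq i'$. We use the bicliques $(A,N(A))$ for the non-empty blocks $A$. Their number
is at most
\[
RL=(1+\varepsilon+o(1))\frac{\log n}{2\log2}\cdot\frac{qn}{\log2}
=(1+\varepsilon+o(1))\kappa n.
\]

Condition on $xy$ being an edge. At least $R-1$ blocks contain $x$ but not $y$. Such a
block covers $xy$ if $y$ is adjacent to all its other vertices, which has probability
at least $1/2$. The same holds with $x$ and $y$ exchanged. These events are determined
by disjoint sets of vertex pairs, so $xy$ remains uncovered with probability at most
$2^{-2(R-1)}\leq n^{-1-\varepsilon}$. By Markov's inequality, whp at most
$n^{1-\varepsilon/2}=o(\kappa n)$ edges remain uncovered. We cover each of them by a
biclique of its own.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\subsection{Smaller values of $1-p$}
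There are at most $3^{nd}$ graphs on $V$ with covering number at most $d$, by
Remark~\ref{rem:subcubes}. Counting thus suggests a lower bound of order
$qn\log(1/q)$ for $\bc(G(n,p))$. In the range of Theorem~\ref{thm:dense} this is much
smaller than the true value, so the obstruction there is the covering of the last few
edges. For $q=n^{-\theta}$ with $\theta\in(0,1)$ fixed, $qn\log(1/q)$ and $\kappa n$
have the same order. Our argument does not give a sharp constant in that range,
because the dependence parameter $\Delta$ becomes a power of $n$.

\subsection{Further questions}
The constant $C$ in Theorem~\ref{thm:main} is very large, and we have not tried to
optimise it. Nor do we expect Theorem~\ref{thm:pairs} to be best possible, as its
pairs could be combined with single vertices and with larger configurations.

\begin{problem}
For fixed $p$, do $(n-\bp(G(n,p)))/\log n$ and $(n-\bc(G(n,p)))/\log n$ converge in
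probability? If so, what are the limits for $p=1/2$?
\end{problem}

The covers of Section~\ref{sub:above} use most edges many times, and so they give no
information about partitions. Indeed $\bp(K_n)=n-1$, whereas
$\bc(K_n)=\lceil\log_2n\rceil$.

\begin{problem}
Is $\bp(G(n,1-q))=(1-o(1))n$ whp whenever $q\to0$ and $qn\to\infty$?
\end{problem}

\section*{Appendix A: proof of Lemma~\ref{lem:technical}}
We first check that $g(z)=\log z\,\log(1-z)$ is at most $(\log2)^2$ on $(0,1)$. We have
\[
g'(z)=\frac{\psi(z)}{z(1-z)},\qquad\text{where }\psi(z)=(1-z)\log(1-z)-z\log z.
\]
The function $\psi$ tends to $0$ as $z\to0$ and vanishes at $1/2$. On $(0,1/2)$ it is
strictly concave, as $\psi''(z)=\frac1{1-z}-\frac1z<0$, and so it is positive there.
Thus $g$ increases on $(0,1/2]$. Since $g(z)=g(1-z)$, its maximum is
$g(1/2)=(\log2)^2$.

Now let $j\geq2$ and put $z=p^{j-1}\leq p$. Then $j=1+\log(1/z)/\log(1/p)$, and
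\[
j\log\frac1{1-z}=\log\frac1{1-z}+\frac{g(z)}{\log(1/p)}
\leq\log\frac1q+\frac{(\log2)^2}{q},
\]
where we used $\log(1/p)\geq q$. \qed

\end{document}
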